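# The polylogarithm cobracket as a single sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg, Kaufman, Li and Zickert proved that Goncharov's formula makes the group of multiple polylogarithm symbols of any field into a Lie coalgebra. We give a one-page proof over $\mathbb Z$. When a symbol is written as an alternating word of points and variables, the four parts of the cobracket become one sum, and the co-Jacobi identity becomes one cancellation. The same formula gives a short proof of their inversion theorem. We also treat the quotient by functional relations, where the original statement needs a correction at the prime 2.

## 1. The theorem

Let $F$ be a field. Let $S_d(F)$ be the set of $x=(x_1,\dots,x_d)\in(F^*)^d$ with $x_i\cdots x_j\ne1$ for all $i\le j$. The graded abelian group $L=L(F)$, called $\mathbb L^{\rm symb}(F)$ in [1], is defined as follows.

- $L_1=F^*$, written additively. The class of $x$ is $[x]_0$, and $[x]_1=-[1-x]_0$.
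- For $n\ge2$, $L_n$ is free on the symbols $[x_1,\dots,x_d]_{n_1,\dots,n_d}$ with $x\in S_d(F)$, $n_i\ge1$ and $\sum n_i=n$.

Form the generating series
$$X=[x_1,\dots,x_d\,|\,t_1,\dots,t_d]=\sum_{n_i\ge1}[x_1,\dots,x_d]_{n_1,\dots,n_d}\,t_1^{n_1-1}\cdots t_d^{n_d-1}.$$
Write $x^{p,q}$ for the tuple obtained from $x$ by replacing $x_p,\dots,x_q$ with their product. The map $\delta\colon L\to\bigwedge^2L$ is zero on $L_1$ and is given coefficientwise by $\delta=\delta_1+\delta_2+\delta_3+\delta_4$, where
$$
\begin{aligned}
\delta_1X&=X\wedge\sum_{p=1}^d t_p[x_p]_0,\\
\delta_2X&=\sum_{1\le q<d}[x_{q+1},\dots,x_d\,|\,t_{q+1},\dots,t_d]\wedge[x_1,\dots,x_q\,|\,t_1,\dots,t_q],\\
\delta_3X&=\sum_{1\le p<q\le d}[x^{p,q}\,|\,t_1,\dots,t_p,t_{q+1},\dots,t_d]\wedge[x_{p+1},\dots,x_q\,|\,t_{p+1}-t_p,\dots,t_q-t_p],\\
\delta_4X&=\sum_{1\le p<q\le d}(-1)^{q-p}[x^{p,q}\,|\,t_1,\dots,t_{p-1},t_q,\dots,t_d]\wedge[x_{q-1}^{-1},\dots,x_p^{-1}\,|\,t_q-t_{q-1},\dots,t_q-t_p].
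\end{aligned}
$$
Exterior powers are taken over $\mathbb Z$, with $y\wedge y=0$. We extend $\delta$ to an odd derivation of $\bigwedge^*L$.

**Main Theorem** ([1, Theorem 2.4]). *For every field $F$ we have $\delta^2=0$. Thus $L(F)$ is a graded Lie coalgebra.*

### Previous proofs

The proof in [1] groups the sixteen compositions $\delta_i\delta_j$ into seven identities. It writes out two of them and leaves the others to the reader, including the five-term identity containing $\delta_4^2$.

The sequel [2] takes a second route, through a Hopf algebra over $\mathbb Q$. It proves coassociativity for Goncharov's iterated integrals [3], shows that their expression in polylogarithms respects coproducts, and passes to indecomposables. In both papers, compatibility with inversion requires a further substantial computation.

Related Jacobi identities are known for Goncharov's dihedral coalgebra [4], for Ecalle's ari bracket [5, 6], and for correlators [7, 8]. These concern different objects. In $L$, the inverted symbols of weight at least 2 are independent generators, and no cyclic or reversal symmetry is imposed.

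### What is new

The new step is the formula
$$\delta\langle w\rangle=\sum_{u\subset w}\langle w/u\rangle\wedge\langle u\rangle$$
of Lemma 1. It absorbs all four parts of $\delta$, including the logarithms, inversions, shifts and signs. **Section 2 is the entire proof of the Main Theorem.** It uses no outside result, no Hopf algebra and no division.

Sections 3 and 4 apply the formula to the other structural results of [1].

- Section 3 shows that the inversion relations form a coideal, by a Bianchi identity instead of a matching of terms. This also yields the alternative cobracket [1, Theorem 4.9].
- Section 4 deduces the inversion theorem [1, Theorem 4.2]. It shows that the descent of $\delta$ to the quotient by functional relations [1, Theorem 3.4] is false over $\mathbb Z$. It then proves descent over $\mathbb Z[1/2]$, making explicit a good-reduction condition that the proof in [1] uses tacitly.

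Several ingredients have earlier sources. Goncharov draws points and variables alternately on a circle in [4, §4.3]. The shape of our formula and the cancellation in Lemma 2 are familiar from iterated integrals and polygons [3, 9]. Our two kinds of blocks correspond to Ecalle's left and right flexions [5], and resemble the even and odd polygons of Rudenko [10].

## 2. Proof of the Main Theorem

A *word* is a finite sequence of distinct letters that are alternately *points* $a\in F^*$ and formal *variables* $t$. It may begin with either kind. A word of length $2d+2$ has *depth* $d$.

To each nonempty word $w$ of even length we attach a power series $\langle w\rangle$ with coefficients in $L$. If $w$ begins with a variable, put $x_i=a_i/a_{i-1}$ and define
$$\langle t\,a\rangle=t[a]_0,\qquad \langle t_0a_0t_1a_1\cdots t_da_d\rangle=[x_1,\dots,x_d\,|\,t_1-t_0,\dots,t_d-t_0]\quad(d\ge1).$$
If $w$ begins with a point and has depth $d$, define
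$$\langle w\rangle=(-1)^d\,\sigma\langle w^{\rm rev}\rangle,\tag{1}$$
where $w^{\rm rev}$ is $w$ read backwards and $\sigma$ negates every variable. Explicitly, $\langle a\,t\rangle=-t[a]_0$, and for $p<q$
$$\langle a_{p-1}t_p\cdots a_{q-1}t_q\rangle=(-1)^{q-p}[x_{q-1}^{-1},\dots,x_p^{-1}\,|\,t_q-t_{q-1},\dots,t_q-t_p].$$
The points are distinct exactly when $x\in S_d(F)$. Hence every symbol is a coefficient of some $\langle w\rangle$.

A *block* $u\subset w$ is a nonempty string of consecutive letters of even length. The word $w/u$ is obtained from $w$ by deleting all letters of $u$ except its first and last. We allow $u=w$. We also allow two-letter blocks, for which $w/u=w$.

**Lemma 1.** *For every nonempty word $w$ of even length,*
$$\delta\langle w\rangle=\sum_{u\subset w}\langle w/u\rangle\wedge\langle u\rangle.\tag{2}$$

*Proof.* In depth 0 both sides vanish. Let $w=t_0a_0\cdots t_da_d$ with $d\ge1$. Apart from $w$ itself and the two-letter blocks, there are three families of blocks. By the definitions, they give the following sums term by term, with each $t_i$ replaced by $t_i-t_0$.

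| Block $u$ | Range | $w/u$ | Sum |
|---|---|---|---|
| $t_0\cdots a_q$ | $1\le q<d$ | $t_0\,a_q\,t_{q+1}\cdots a_d$ | $\delta_2$ |
| $t_p\cdots a_q$ | $1\le p<q\le d$ | $\cdots a_{p-1}\,t_p\,a_q\cdots$ | $\delta_3$ |
| $a_{p-1}\cdots t_q$ | $1\le p<q\le d$ | $\cdots a_{p-1}\,t_q\,a_q\cdots$ | $\delta_4$ |

The two-letter blocks and the block $w$ together contribute
$$\langle w\rangle\wedge\Big(\sum_{p=0}^dt_p[a_p]_0-\sum_{p=1}^dt_p[a_{p-1}]_0-t_0[a_d]_0\Big)=\langle w\rangle\wedge\sum_{p=1}^d(t_p-t_0)[x_p]_0,$$
which is $\delta_1$.

If $w$ begins with a point, apply $(-1)^d\sigma$ to formula (2) for $w^{\rm rev}$. The depths of $u$ and $w/u$ add up to $d$, so by (1) the result is (2) for $w$. ∎

**Lemma 2.** *Let $w$ be any word, and let $f$ assign to each word a series with coefficients in $\bigwedge^*L$. Then*
$$\sum_{u\subset w}\ \sum_{v\subset w/u}f\big((w/u)/v\big)\wedge\langle v\rangle\wedge\langle u\rangle=\sum_{U\subset w}f(w/U)\wedge\delta\langle U\rangle .$$

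*Proof.* The two ends of $u$ are adjacent in $w/u$.

The blocks $v$ containing both of these ends are exactly the words $U/u$, for blocks $U$ with $u\subset U\subset w$. For them $(w/u)/v=w/U$. By (2), these terms add up to the right side.

In the remaining terms, $(u,v)$ runs over the ordered pairs of blocks of $w$ that share at most one letter. Exchanging $u$ and $v$ preserves $(w/u)/v$ and changes the sign of $\langle v\rangle\wedge\langle u\rangle$. Since $u\ne v$, these terms cancel in pairs. ∎

*Proof of the Main Theorem.* By (2),
$$\delta^2\langle w\rangle=\sum_{u\subset w}\delta\langle w/u\rangle\wedge\langle u\rangle-\sum_{U\subset w}\langle w/U\rangle\wedge\delta\langle U\rangle .$$
Expand $\delta\langle w/u\rangle$ by (2). The two sums are then the two sides of Lemma 2 for $f=\langle\,\cdot\,\rangle$. ∎

## 3. Inversion

For $x\in S_d(F)$ put $x^*=(x_d^{-1},\dots,x_1^{-1})$. For $X=[x\,|\,t_1,\dots,t_d]$ put $X^*=[x^*\,|-t_d,\dots,-t_1]$.

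We recall the map $\operatorname{inv}$ of [1, Definition 4.1]. In depth 1, $\operatorname{inv}[x|t]=[x|t]+[x]_0$. For $d\ge2$,
$$\operatorname{inv}X=(-1)^d\Big(\frac{X_1-X_2}{t_1}-X\Big)-\frac{\operatorname{inv}X_3-\operatorname{inv}X_4}{t_d},$$
where
$$
\begin{aligned}
X_1&=[x_2,\dots,x_d\,|\,t_2,\dots,t_d],& X_2&=[x_2,\dots,x_d\,|\,t_2-t_1,\dots,t_d-t_1],\\
X_3&=[x_1,\dots,x_{d-1}\,|\,t_1,\dots,t_{d-1}],& X_4&=[x_1,\dots,x_{d-1}\,|\,t_1-t_d,\dots,t_{d-1}-t_d].
\end{aligned}
$$
The *inversion relations of $x$* are the coefficients of $J(X)=X^*-\operatorname{inv}X$. They are homogeneous. The only one of weight 1 is $[x^{-1}]_1-[x]_1-[x]_0=[-1]_0$.

Fix $x$, and put $a_0=1$ and $a_i=x_1\cdots x_i$. A *contraction* of $x$ is the tuple of successive ratios of a subsequence of $a_0,\dots,a_d$. Let $\mathcal J_x$ be spanned by the inversion relations of all contractions $x'$ of $x$. Let $M_x$ be spanned by the $[x_i]_0$ and the symbols on all $x'$ and $x'^*$.

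**Theorem 3.** $\delta\mathcal J_x\subset\mathcal J_x\wedge M_x$.

*Proof.* Consider words $m$ that begin and end with a point, whose points form a subsequence of $a_0,\dots,a_d$ and whose variables lie among $t_1,\dots,t_d$. Let $s$ be a new variable. We use functions on these words with values in $(\bigwedge^*L)[[s,t_1,\dots,t_d]]$, with the non-zero-divisors $s-t_i$ inverted. Define
$$(fg)(m)=\sum_{a}f(m_{\le a})\wedge g(m_{\ge a}),\qquad (Df)(m)=\delta\big(f(m)\big)+\sum_{u\subset m}\langle u\rangle\wedge f(m/u).$$
The first sum cuts $m$ at each of its points $a$, keeping $a$ in both halves. This product is associative and is graded by exterior degree. A point $a$ survives in $m/u$ exactly when $u$ lies in one of the two halves. Hence $D$ is an odd derivation.

Define two functions of degree 1 and one of degree 0:
$$\rho(m)=\langle s\,m\rangle,\qquad\lambda(m)=\langle m\,s\rangle,\qquad \nu(a)=1,\quad\nu(a\,t\,a')=\frac1{s-t},$$
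with $\nu=0$ on longer words. Then
$$D\rho=-\rho^2,\qquad D\lambda=\lambda^2,\qquad D^2\nu=0.$$
For the first two identities, apply (2) to $sm$ and $ms$. The blocks inside $m$ cancel against the sum in $D$, and the blocks containing $s$ give the products. The third identity is Lemma 2 for $f=\nu$.

Put $I=\lambda\nu+\nu\rho-D\nu$. The Leibniz rule gives
$$DI=\lambda^2\nu-\lambda\,D\nu+(D\nu)\rho-\nu\rho^2=\lambda I-I\rho.\tag{3}$$

It remains to identify $I$. On one-letter words it vanishes. After renumbering, let $m=a_0t_1\cdots t_da_d$ with $d\ge1$. Only the blocks $a_0\cdots t_d$ and $t_1\cdots a_d$ contribute to $D\nu(m)$, so
$$I(m)=\langle ms\rangle+\langle sm\rangle+\frac{\langle s\,a_1\cdots a_d\rangle-\langle t_1a_1\cdots a_d\rangle}{s-t_1}+\frac{\langle a_0\cdots a_{d-1}s\rangle-\langle a_0\cdots a_{d-1}t_d\rangle}{s-t_d}.$$
This is a power series in the differences $t_i-s$, so setting $s=0$ does not change the span of its coefficients. At $s=0$ we get $I(m)=-J(X)$ if $d=1$. If $d\ge2$ we get
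$$(-1)^dI(m)=X^*+(-1)^d\Big(X-\frac{X_1-X_2}{t_1}\Big)+\frac{X_3^*-X_4^*}{t_d}=J(X)+\frac{J(X_3)-J(X_4)}{t_d}.$$
By induction on $d$, the coefficients of all the $I(m)$ span $\mathcal J_x$. Finally, (3) reads
$$\delta\big(I(m)\big)=(\lambda I-I\rho)(m)+\sum_{u\subset m}I(m/u)\wedge\langle u\rangle,$$
and the right side has coefficients in $\mathcal J_x\wedge M_x$. ∎

Let $\delta'$ be obtained from $\delta$ by replacing each inverted series $Y^*$ in $\delta_4$ with $\operatorname{inv}Y$.

**Corollary 4** ([1, Theorem 4.9]). *$\delta'^2=0$ on $L(F)$.*

*Proof.* First take $x$ to be the tuple of indeterminates in $K=\mathbb F_2(x_1,\dots,x_d)$, where $[-1]_0=0$. The $[x_i]_0$ and the symbols on contractions of $x$ freely generate a subgroup $P$, because the $x_i$ and the $1-x_i\cdots x_j$ are distinct irreducible polynomials. The subcoalgebra $M_x$ is a direct summand of the group $L(K)$, and $M_x=P\oplus\mathcal J_x$.

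By Theorem 3, $P\cong M_x/\mathcal J_x$ is a Lie coalgebra, and its cobracket is $\delta'$. Substituting any tuple of $S_d(F)$ for $x$ gives a homomorphism $P\to L(F)$ that commutes with $\delta'$. ∎

## 4. The quotient by functional relations

In [1, §3], the relations of weight $n\ge2$ are generated by the differences $\alpha(q)-\alpha(q')$. Here $q,q'$ are points of a smooth curve $C$ over $F$, the element $\alpha\in L_n(F(C))$ is well defined at both, and $\delta\alpha$ vanishes modulo relations of lower weight. For $n>2$, $\alpha$ must also be *proper*: this vanishing must involve no cancellation of undefined terms. Symbols with an argument $0$ are set to zero. Symbols with an argument $\infty$ are defined by imposing $J=0$. In particular $[0]_2=[\infty]_2=0$.

### The prime 2

**Proposition 5.** *For $F=\mathbb Q$ there is a relation of weight 2 whose cobracket is nonzero in $\bigwedge^2\mathbb Q^*$. So [1, Theorem 3.4] fails over $\mathbb Z$.*

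*Proof.* Put $\gamma(z)=[z]_2+[z^{-1}]_2$. Then $\delta\gamma(z)=[z]_0\wedge[-z]_0=[z]_0\wedge[-1]_0$. Hence
$$\alpha(y)=\gamma(y)+\gamma(2)-\gamma(2y)\in L_2(\mathbb Q(y))$$
has $\delta\alpha=0$, and $\alpha(0)-\alpha(3)$ is a relation. Since $\alpha(0)=\gamma(2)$ and $\delta(\alpha(3))=0$, its cobracket is $[2]_0\wedge[-1]_0$. This is nonzero because $\{\pm1\}\times2^{\mathbb Z}$ is a direct summand of $\mathbb Q^*$. ∎

### The definition of the relations

The descent argument in [1] restricts each auxiliary curve over $F(C)$, together with its functions and marked points, to the fibre over a point of $C$. This presupposes that these data have good reduction there. We build that requirement into the word "proper" by working over local rings.

Let $O$ be a regular local ring, possibly a field, with fraction field $K$. Call $x\in S_d(K)$ *integral* if all $x_i$ lie in $O$ and all $1-x_i\cdots x_j$ are units. Define three subgroups of $L(K)$:

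- $P(O)$ is spanned by $K^*$ and the symbols on integral tuples.
- $\mathcal J(O)$ is spanned by the inversion relations of integral tuples.
- $M(O)=P(O)+\mathcal J(O)$.

Thus $M(O)$ is the direct summand spanned by $K^*$ and the symbols on $x$ and $x^*$ for integral $x$. At a point of a curve, these are exactly the well-defined symbols of [1]. Factors of weight 1 are unrestricted, as in [1, Example 3.5]. Contractions of integral tuples are integral, so $\delta M(O)\subset\bigwedge^2M(O)$, and Theorem 3 gives
$$\delta\mathcal J(O)\subset\mathcal J(O)\wedge M(O).\tag{4}$$

Let $\pi$ be a regular parameter of $O$, and put $\bar O=O/\pi$. *Evaluation* $e_\pi\colon M(O)\to M(\bar O)$ is defined as follows. In weight 1 it sends $c\pi^r$ to $\bar c$, for $c$ a unit of $O_{(\pi)}$. In higher weight, let $x$ be integral.

- If $\pi$ divides no $x_i$, reduce the symbols on $x$ and $x^*$ modulo $\pi$.
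- Otherwise, send the symbols on $x$ and the inversion relations of $x$ to zero.

These are the rules of [1] for $0$ and $\infty$.

Now define $R_n(O)\subset M_n(O)$ inductively, starting from $R_1=0$. Let $Y$ be a smooth curve over $O$ with geometrically irreducible fibres. For a section $q$, let $O_q$ be the local ring of $Y$ at the closed point of $q$. Call $\alpha\in L_n(K(Y))$ *proper at $q$* if
$$\alpha\in M_n(O_q),\qquad\delta\alpha\in\sum_{0<k<n}R_k(O_q)\wedge M_{n-k}(O_q).$$
Put $\alpha(q)=e_\tau\alpha$, where $\tau$ is a local equation of $q$. For $n\ge2$, the group $R_n(O)$ is generated by all $\alpha(q)-\alpha(q')$ with $\alpha$ proper at $q$ and $q'$.

Every element of $R_n(F)$ is a relation in the sense of [1], whether or not good reduction is demanded there. To see this, pass inductively to generic fibres, and delete the finitely many unmarked points at which a chosen expression for $\delta\alpha$ is undefined. We make no claim about descent for the possibly larger group obtained by allowing bad reduction.

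**Theorem 6.** *Let $F$ be any field.*

*(a) Twice every inversion relation lies in $R(F)$. So $X^*=\operatorname{inv}X$ in the quotient modulo 2-torsion, which is [1, Theorem 4.2].*

*(b) The map $\delta$ makes $(L(F)/R(F))\otimes\mathbb Z[1/2]$ a Lie coalgebra.*

*Proof of (a).* We show $2\mathcal J_n(O)\subset R_n(O)$ for all $O$, by induction on $n$. For $n=1$ we have $2[-1]_0=0$.

Let $n\ge2$, and let $j$ be an inversion relation of weight $n$ of an integral tuple $x$. On the affine line over $O$, the tuple $(yx_1,x_2,\dots,x_d)$ is integral at the sections $y=0$ and $y=1$. Let $\alpha$ be twice its corresponding inversion relation. By (4) and induction, $\alpha$ is proper at both sections. Since $\alpha(1)=2j$ and $\alpha(0)=0$, we get $2j\in R_n(O)$.

*Proof of (b).* Tensor all groups with $\mathbb Z[1/2]$, so that $\mathcal J_1=0$ and $\mathcal J\subset R$. We follow Goncharov's specialization scheme [11, Lemma 1.16], as [1] does.

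By definition, $e_\pi\mathcal J(O)\subset\mathcal J(\bar O)$. Also $\delta e_\pi=e_\pi\delta$ on $P(O)$. This is clear for a symbol with no argument divisible by $\pi$. If $\pi$ divides some $x_i$, both sides vanish, because every term of $\delta X$ has as a factor a symbol on a contraction with an argument divisible by $x_i$. Together with (4), these facts give
$$(\delta e_\pi-e_\pi\delta)M(O)\subset\mathcal J(\bar O)\wedge M(\bar O)\subset R(\bar O)\wedge M(\bar O).\tag{5}$$

Next we show $e_\pi R_n(O)\subset R_n(\bar O)$ for all $O$ and $\pi$, by induction on $n$. Let $\alpha$ be proper at $q$ and $q'$. The element $\pi$ is a regular parameter of both $O_q$ and $O_{q'}$. The evaluation $\bar\alpha=e_\pi\alpha$ is the same for both rings, since it is computed at the generic point of $Y\otimes_O\bar O$. By (5) and induction, $\bar\alpha$ is proper at the reduced sections $\bar q$ and $\bar q'$, after clearing a power of 2.

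The composites $e_\pi e_\tau$ and $e_\tau e_\pi$ agree on $P_n(O_q)$, where both reduce the arguments modulo $(\pi,\tau)$. Both send $\mathcal J(O_q)$ into $\mathcal J(\bar O)$. The same holds at $q'$. Therefore
$$e_\pi\big(\alpha(q)-\alpha(q')\big)\equiv\bar\alpha(\bar q)-\bar\alpha(\bar q')\pmod{\mathcal J(\bar O)},$$
which completes the induction.

Finally, take $O=F$ and $\alpha$ proper at $q$. Apply (5), and the inclusion just proved, to $e_\tau\colon M(O_q)\to L(F)$. This gives
$$\delta\big(\alpha(q)\big)\equiv e_\tau(\delta\alpha)\equiv0\pmod{R(F)\wedge L(F)}.$$
So $\delta$ descends to the quotient, and its square is zero by the Main Theorem. ∎
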